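# Minimax Optimal Learning of Gittins Indices Under Unknown Transition Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies the discounted Markovian bandit with $n$ arms of $S$ states each. The rewards and transition probabilities are unknown and must be learned over $K$ episodes of mean length $H$. The best known bounds on the minimax regret, due to Gast, Gaujal and Khun, are $\tilde O(H^{3/2}S\sqrt{nK})$ and $\Omega(\sqrt{HSnK})$. We show that neither is tight. We write each Gittins index as the root of a monotone scalar equation and propose an index policy that solves an optimistic version of this equation. The policy runs in polynomial time and has regret $\tilde O(H\sqrt{SnK}+H^2S^2n)$. For $H\ge2$, we prove that every algorithm has worst-case regret $\Omega(H\min\{K,\sqrt{SnK}\})$. The minimax regret is therefore $\tilde\Theta(H\sqrt{SnK})$ once $K\ge H^2S^3n$. A variant of the policy has regret $\tilde O(H^2\sqrt{SnK})$ for every $K$, which settles the dependence on $S$, $n$ and $K$ in all regimes.

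## I. Introduction

Job scheduling, sequential search and the funding of research projects all require a controller to divide its effort among activities that evolve only while they receive attention. The standard model is the rested Markovian bandit. Each arm is a Markov chain, one arm is played in each slot, and the objective is the total discounted reward.

When the transition statistics are known, the problem is solved. Gittins [1] showed that it is optimal to play the arm with the largest index, a number computed from that arm alone. Whittle [2] expressed the optimal value through one-arm stopping problems, and Weber [3] interpreted the index as a fair charge per play. For arms with internal decisions, Brown and Smith [4] showed that Whittle's formula is an upper bound on the optimal value. A recent survey of index policies is [5].

When the statistics are unknown, the indices must be learned. Q-learning was applied to this task in [6]. The regret bounds in [7] compare the learner with the best single arm, and [8] treats arms whose states are hidden. Minimax algorithms for general Markov decision processes [9], [10] scale with the number of system states, which is $S^n$ here. Algorithms for factored processes [11] use the product structure statistically, but still plan over the whole state space. Near-optimal regret was recently obtained for monotone stochastic problems [12], [13], in which a probe reveals one independent random variable.

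The closest work is that of Gast, Gaujal and Khun [14], who study the model of this paper. The best of their upper bounds has leading term $\tilde O(H^{3/2}S\sqrt{nK})$, and their lower bound is $\Omega(\sqrt{HSnK})$. They also show that confidence sets on the transition matrices do not in general yield an optimistic index policy. To our knowledge, the gap of $H\sqrt S$ between the two bounds has remained open. Our contributions are as follows:

- We propose an optimistic index policy with regret $\tilde O(H\sqrt{SnK}+H^2S^2n)$ (Theorem 2). Its running time is linear in $n$ and polynomial in $S$ and $H$. The proof uses a new bound on the total variance of the one-arm value functions, which holds for every stationary policy (Lemma 2).
- A variant of the policy has regret $\tilde O(H^2\sqrt{SnK})$ with no lower-order term (Theorem 3). This removes the factor $\sqrt S$ for every $K$.
- We raise the lower bound by a factor $\sqrt H$ (Theorem 4). The leading term of Theorem 2 is thus optimal in all four parameters, up to a logarithm.

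Our approach has a parallel in age optimal sampling. Tang et al. [15] minimize a ratio of expectations under an unknown delay distribution. They linearize the ratio in the manner of Dinkelbach [16], so that its optimum becomes the root of a monotone equation. They then act on the current estimate of the root and bound the loss through the error in that equation; see also Neely [17]. A Gittins index is also an optimal ratio, and the same linearization applies to every state of every arm.

Our setting differs in two ways. First, the actions now determine which data are observed, so where they run a Robbins–Monro recursion, we solve an optimistic empirical equation. Second, the arms compete, so the equation must be accurate at a random charge set by the other arms, and not only at its root.

We borrow Whittle's formula [2], [4], the treatment of lower-order terms in [9], monotone optimistic operators [18], the link between $\chi^2$ balls and variances [19], and the counting argument of [10].

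## II. Problem Formulation

### A. System Model

There are $n\ge2$ arms. Arm $a$ has a set $\mathcal X_a$ of at most $S$ states. These sets are disjoint, and $\mathcal X$ is their union. The system state is $\mathbf x=(x_1,\dots,x_n)$.

In each slot the controller plays one arm. If the arm is in state $x$, the controller observes an *outcome*, consisting of a reward in $[0,1]$ and the next state of the arm. Given the past, the law of the outcome depends only on $x$. The mean reward is $r(x)$, and the law of the next state is $P_x$. The other arms do not move.

After each play, the episode ends with probability $1-\beta$, independently of everything else, where $0<\beta<1$. The mean episode length is $H:=1/(1-\beta)$. The expected reward of a policy $\pi$ in an episode started at $\mathbf x$ is its discounted value $V^\pi(\mathbf x)$. We put $V^\star:=\sup_\pi V^\pi$.

For a probability vector $p$ and a function $f$ of the state of one arm, we write $pf:=\sum_yp(y)f(y)$, and $\mathrm{Var}_p(f)$ for the variance. For a function $F$ of the system state, $\mathbf P_aF(\mathbf x)$ is the mean of $F$ after one play of arm $a$. The letter $C$ denotes absolute constants that may change from line to line.

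### B. Gittins Index

The Gittins index of a state $x$ is

$$
\gamma(x):=\sup_{\sigma\ge1}\frac{\mathbb E_x\left[\sum_{t<\sigma}\beta^tr(X_t)\right]}{\mathbb E_x\left[\sum_{t<\sigma}\beta^t\right]},\tag{1}
$$

where $(X_t)$ is the chain of that arm started at $X_0=x$, and $\sigma$ ranges over stopping times.

### C. Optimization Problem Formulation

The learner knows $\beta$, $K$ and the state sets, but not $r$ or $P$. Episode $k$ starts at a state $\mathbf s_k$ and yields a total reward $G_k$. The regret is

$$
\mathrm{Reg}(K):=\sum_{k=1}^K\mathbb E\left[V^\star(\mathbf s_k)-G_k\right].\tag{2}
$$

In [14], the states $\mathbf s_k$ are drawn from a fixed distribution. Our upper bounds allow them to depend arbitrarily on the past. Our lower bound uses a fixed, known distribution.

**Problem 1.** *Determine the smallest worst-case value of $\mathrm{Reg}(K)$, and attain it with an algorithm whose running time is polynomial in $S$, $n$ and $H$.*

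## III. Problem Resolution

Section III-A replaces the ratio (1) by an equation and relates errors in this equation to the loss of the whole system. Section III-B gives the algorithm, and Section III-C states its guarantees and the converse.

### A. A Root-Finding Reformulation

Charge $m\in[0,2]$ for each play of a single arm, and allow the controller to stop. The optimal net reward $U$ satisfies

$$
Q(x,m)=r(x)-m+\beta P_xU(\cdot,m),\qquad U=\max\{Q,0\}.\tag{3}
$$

Here $Q(x,m)$ is the supremum over $\sigma\ge1$ of the numerator in (1) minus $m$ times the denominator. Hence $\gamma(x)$ is the root of $Q(x,\cdot)$. Note that $0\le U\le H$, and that $U(\cdot,m)=0$ for $m\ge1$.

A *relaxed model* assigns to each state $x$ a reward $\tilde r(x)\in[0,2]$ and a nonempty compact set $\mathcal P(x)$ of probability vectors on the states of the same arm. Its version of (3) is

$$
\tilde Q(x,m)=\tilde r(x)-m+\beta\max_{p\in\mathcal P(x)}p\,\tilde U(\cdot,m),\qquad\tilde U=\max\{\tilde Q,0\}.\tag{4}
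$$

The true model is the case $\tilde r=r$ and $\mathcal P(x)=\{P_x\}$. The following lemma is proved in Appendix A.

**Lemma 1.** *Equation (4) has a unique solution, and the following hold.*

1. *$\tilde Q(x,\cdot)$ is convex with slopes in $[-H,-1]$, and has a unique root $\tilde\gamma(x)\in[0,2]$.*
2. *There is a random variable $Z(x)\in[0,\tilde\gamma(x)]$ with $\tilde U(x,m)=H\,\mathbb E(Z(x)-m)^+$ for all $m\in[0,2]$.*
3. *Let $\psi(x,m):=\Pr(Z(x)\le m)$. For almost every $m$, there is $p\in\mathcal P(x)$ with $\psi(x,m)\ge\beta\,p\,\psi(\cdot,m)$.*

Take the variables $Z(x_a)$ of different arms to be independent, and define

$$
\tilde V(\mathbf x):=H\,\mathbb E\max_aZ(x_a).\tag{5}
$$

The *residual* of (4) under the true dynamics is

$$
\rho(x,m):=\tilde Q(x,m)-\left[r(x)-m+\beta P_x\tilde U(\cdot,m)\right].\tag{6}
$$

**Theorem 1.** *Fix a relaxed model, a system state $\mathbf x$ and an arm $a$. Put $x=x_a$ and $Y:=\max_{b\ne a}Z(x_b)$.*

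1. *We have*

$$
\tilde V(\mathbf x)-r(x)-\beta\mathbf P_a\tilde V(\mathbf x)=\mathbb E\rho(x,Y)+\mathbb E\big(-\tilde Q(x,Y)\big)^+.\tag{7}
$$

   *If $\tilde\gamma(x)\ge\max_b\tilde\gamma(x_b)-\varepsilon$, the last term is at most $H\varepsilon$.*

2. *(Gittins [1], Whittle [2].) For the true model, $\tilde V=V^\star$, and playing an arm of largest index is optimal.*
3. *If $D:=\tilde U-U$ is nonnegative everywhere, then $\tilde V(\mathbf x)-V^\star(\mathbf x)\ge\mathbb E D(x,Y)\ge0$.*

The proof is in Appendix B. By (7), the Bellman error of the whole system is the residual of the played arm at the random charge $Y$.

The statistical size of this residual is governed by

$$
w(\mathbf x,a):=\beta\,\mathbb E\left[\mathrm{Var}_{P_{x_a}}\big(\tilde U(\cdot,Y)\big)\right],\tag{8}
$$

where the expectation is over $Y$. This is an average of variances, which can exceed the variance of the average. The usual law of total variance for $\tilde V$ therefore does not control it. The next lemma, proved in Appendix C, does. Let

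$$
d(x):=\max_{p\in\mathcal P(x)}\|p-P_x\|_1 .
$$

**Lemma 2.** *Fix a relaxed model and run any stationary policy under the true dynamics, without termination. Let $\mathbf X_t$ be the system state, $A_t$ the played arm and $X_t$ its state. For every integer $\tau\ge1$,*

$$
\sum_{t<\tau}\beta^t\,\mathbb E\,w(\mathbf X_t,A_t)\le4H^2\Big(1+2\sum_{t<\tau}\beta^t\,\mathbb E\,d(X_t)\Big).
$$

### B. Proposed Online Algorithm

*1) The policy $\pi_{\mathsf{online}}$:* Set

$$
L:=5\ln(2SnKH),\qquad\tau:=\lceil16HL\rceil,\qquad\varepsilon:=\frac1{KH}.
$$

Note that $\tau\le17HL$. The learner records the outcomes of the first $\tau$ plays of each episode. At the start of an episode, let $N(x)$ be the number of recorded outcomes of state $x$, and put

$$
\eta(x):=\frac{L}{\max\{N(x),\tau\}}.
$$

Call $x$ *known* if $N(x)\ge\tau$. The episode proceeds as follows.

- For a known state $x$, let $\hat r(x)$ and $\hat P_x$ be the empirical mean reward and transition law. With $\eta=\eta(x)$, set

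$$
\tilde r(x):=\hat r(x)+\sqrt\eta+8H\eta,\qquad
\mathcal P(x):=\Big\{p\ll\hat P_x:\ \sum_y\frac{(p(y)-\hat P_x(y))^2}{\hat P_x(y)}\le4\eta\Big\},\tag{9}
$$

  where the sum runs over the support of $\hat P_x$. Since $\eta\le1/(16H)$, we have $\tilde r(x)\le2$.
- Make every other state absorbing with reward $2$. That is, set $\tilde r(x):=2$ and $\mathcal P(x):=\{\delta_x\}$.
- Compute the roots $\tilde\gamma(x)$ of (4) to within $\varepsilon/2$.
- Throughout the episode, play the arm with the largest computed root, breaking ties by a fixed order.

The radius in (9) has no factor $S$, so $\mathcal P(x)$ need not contain $P_x$. It only has to account for the estimation error of the one-parameter family $U(\cdot,m)$.

*2) The layered variant $\pi_{\mathsf{layer}}$:* Replace each state $x$ by the pairs $(x,h)$, $0\le h\le\tau$. The layer $h$ counts the plays of that arm in the current episode, capped at $\tau$. This defines a Markovian bandit with the same values as the original one.

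Run the steps above on this bandit, with the same $L$, $\tau$ and $\varepsilon$, and with one change. For a known state, round the count down to the form $2^{j-1}\tau$, $j\ge1$. Use only that many of its earliest outcomes, and use the rounded count in $\eta$.

### C. Theoretical Analysis

**Theorem 2.** *For every Markovian bandit and every $K$, the policy $\pi_{\mathsf{online}}$ satisfies*

$$
\mathrm{Reg}(K)\le C\left(H\sqrt{SnK}\,L+H^2S^2n\,L^3\right).
$$

The proof is in Appendix E, and uses the confidence bounds of Appendix D.

*Remark 1.* The bound $H^{3/2}S\sqrt{nK}$ of [14] improves on the trivial bound $HK$ only when $K\ge HS^2n$. In that range it is at least $H^2S^2n$. Up to logarithms, Theorem 2 is therefore never worse, and for large $K$ it is better by a factor $\sqrt{HS}$.

*Remark 2.* Theorem 2 is consistent with the negative result of [14] on optimistic indices. The maximizer in (4) depends on $m$, so $\tilde V$ need not be the value of any single bandit. The analysis needs only that $\tilde V\ge V^\star$ and that the index policy has a small Bellman error with respect to $\tilde V$.

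The term $S^2n$ can be removed at the price of a factor $H$.

**Theorem 3.** *For every Markovian bandit and every $K$, the policy $\pi_{\mathsf{layer}}$ satisfies*

$$
\mathrm{Reg}(K)\le CH^2\sqrt{SnK}\,L^2 .
$$

The proof is in Appendix F. We now state the converse.

**Theorem 4.** *Let $S,n\ge2$, $\beta\ge1/2$ and $K\ge1$. For every learning algorithm, there is a Markovian bandit with known deterministic rewards and i.i.d. initial states on which*

$$
\mathrm{Reg}(K)\ge\frac H{1024}\min\left\{K,\sqrt{(S-1)nK}\right\}.
$$

The proof is in Appendix G.

*Remark 3.* Let $\beta\ge1/2$ and $S\ge2$. By Theorems 2 and 4, the minimax regret is $\tilde\Theta(H\sqrt{SnK})$ whenever $K\ge H^2S^3n$. By Theorems 3 and 4, for each fixed $\beta$ it is $\tilde\Theta(\min\{K,\sqrt{SnK}\})$ for all $S$, $n$ and $K$.

## IV. Implementation

Equation (4) involves one arm at a time. For fixed $m$ it is a $\beta$-contraction, so $O(H\log(H/\varepsilon))$ sweeps of value iteration give $\tilde Q(\cdot,m)$ to within $\varepsilon/4$. Each sweep solves at most $S$ convex programs in at most $S$ variables.

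The root is found by bisection. If the computed value of $\tilde Q(x,m)$ is at most $\varepsilon/4$ in absolute value, then $m$ is within $\varepsilon/2$ of the root, because the slopes are at most $-1$. Otherwise the computed sign is correct and the interval is halved.

Both policies therefore need $n\cdot\mathrm{poly}(S,H,L)$ operations at the start of an episode, and one maximum over $n$ numbers in each slot. The quantities $Z$, $Y$ and $\tilde V$ appear only in the analysis. We report no simulations.

## V. Conclusions

We considered a discounted Markovian bandit with unknown rewards and transitions. Treating each index as the root of a linearized equation gave a polynomial-time optimistic index policy, and its regret matches a new lower bound up to logarithmic factors when $K\ge H^2S^3n$. For smaller $K$, our bounds agree in $S$, $n$ and $K$ but may differ by a factor of up to $H$. That factor and the logarithms remain open.

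## Appendix A: Proof of Lemma 1

For each $m$, the map from $\tilde U(\cdot,m)$ to the right side of (4) is monotone and a $\beta$-contraction. The solution is thus unique, and it is the limit of value iteration started at $0$.

Suppose that each function $\tilde U(y,\cdot)$ in an iterate is convex, has slopes in $[-H,0]$ and vanishes at $2$. The resulting $\tilde Q(x,\cdot)$ is a maximum of convex functions with slopes in $[-1-\beta H,-1]=[-H,-1]$. It also satisfies $\tilde Q(x,2)\le0\le\tilde Q(x,0)$. Hence the next iterate has the same three properties, and so does the limit. This proves item 1 and gives $0\le\tilde U\le2H$.

Define $\psi(x,m):=1+\partial_m^+\tilde U(x,m)/H$ for $0\le m<2$, and $\psi(x,2):=1$. This function is nondecreasing and right-continuous, takes values in $[0,1]$, and equals $1$ for $m\ge\tilde\gamma(x)$. It is therefore the distribution function of a variable $Z(x)\in[0,\tilde\gamma(x)]$, and

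$$
\tilde U(x,m)=H\int_m^2\big(1-\psi(x,s)\big)\,ds=H\,\mathbb E(Z(x)-m)^+.\tag{10}
$$

This proves item 2.

Item 3 is trivial when $m\ge\tilde\gamma(x)$, since then $\psi(x,m)=1$. Let $0<m<\tilde\gamma(x)$ be a point at which every $\tilde U(y,\cdot)$ is differentiable, and let $p$ attain the maximum in (4) at $m$. The function

$$
s\mapsto\tilde U(x,s)-\tilde r(x)+s-\beta p\,\tilde U(\cdot,s)
$$

is nonnegative and vanishes at $m$, so its derivative at $m$ is zero. Using $\beta H=H-1$, this reads $\psi(x,m)=\beta p\,\psi(\cdot,m)$. ∎

## Appendix B: Proof of Theorem 1

The variable $Y$ does not involve arm $a$. By (10),

$$
\tilde V(\mathbf x)=\mathbb E\left[HY+\tilde U(x,Y)\right].\tag{11}
$$

Apply (11) at each possible next state of arm $a$, and use $\beta H=H-1$. This gives

$$
r(x)+\beta\mathbf P_a\tilde V(\mathbf x)=\mathbb E\left[HY+r(x)-Y+\beta P_x\tilde U(\cdot,Y)\right]=\mathbb E\left[HY+\tilde Q(x,Y)-\rho(x,Y)\right].
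$$

Subtracting this from (11) yields (7), because $\tilde U-\tilde Q=(-\tilde Q)^+$. If $\tilde\gamma(x)\ge\max_b\tilde\gamma(x_b)-\varepsilon$, then $Y\le\tilde\gamma(x)+\varepsilon$. Lemma 1 then gives $\tilde Q(x,Y)\ge-H\varepsilon$. This proves item 1.

For the true model, $\rho=0$. The left side of (7) is then nonnegative for every arm, and it is zero for an arm of largest index. So $\tilde V$ solves the Bellman equation, which proves item 2.

Let $Z^\star(x)$ be the variables of the true model. If $\tilde U\ge U$, then for every constant $y\in[0,2]$,

$$
H\,\mathbb E\max\{Z(x),y\}=Hy+\tilde U(x,y)\ge Hy+U(x,y)=H\,\mathbb E\max\{Z^\star(x),y\}.
$$

Thus replacing one variable $Z(x_b)$ by an independent $Z^\star(x_b)$ cannot increase the expected maximum. By (11),

$$
\tilde V(\mathbf x)-\mathbb E D(x,Y)=H\,\mathbb E\max\{Z^\star(x),Y\}.
$$

Replacing the remaining variables one at a time shows that the right side is at least $V^\star(\mathbf x)$. This proves item 3. ∎

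## Appendix C: Proof of Lemma 2

Fix $\mathbf x$ and $a$, and put $x=x_a$. For $s\in[0,2]$, let

$$
\Psi_{-a}(s):=\prod_{b\ne a}\psi(x_b,s)=\Pr(Y\le s).
$$

By (10) and the Cauchy–Schwarz inequality,

$$
\mathrm{Var}_{P_x}\big(\tilde U(\cdot,m)\big)\le2H^2\int_m^2\mathrm{Var}_{P_x}\big(\psi(\cdot,s)\big)\,ds .
$$

Averaging over $m=Y$ gives

$$
w(\mathbf x,a)\le2H^2\int_0^2\beta\,\Psi_{-a}(s)\,\mathrm{Var}_{P_x}\big(\psi(\cdot,s)\big)\,ds.\tag{12}
$$

We bound the integrand by the drift of the potential

$$
\Theta_s(\mathbf x):=\Big(1+\sum_b\big(1-\psi(x_b,s)\big)\Big)\prod_b\psi(x_b,s).
$$

Its form is suggested by the Efron–Stein sum [20] for the indicator of the event $\{\max_bZ(x_b)\le s\}$. If $u$ denotes the sum in the first factor, then $0\le\Theta_s\le(1+u)e^{-u}\le1$.

Fix an $s$ for which item 3 of Lemma 1 holds at every state. Let $\Theta_{-a}$ be the same expression as $\Theta_s(\mathbf x)$ with arm $a$ omitted, so that $\Psi_{-a}\le\Theta_{-a}\le1$. As a function of $z=\psi(x,s)$, the potential equals

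$$
\theta(z):=z(1-z)\Psi_{-a}+z\,\Theta_{-a}.
$$

This function is concave, $\theta(0)=0$, and $0\le\theta'\le2$ on $[0,1]$.

Put $\bar z:=P_x\psi(\cdot,s)$. Since $\theta$ is quadratic,

$$
\mathbf P_a\Theta_s(\mathbf x)=\theta(\bar z)-\Psi_{-a}\mathrm{Var}_{P_x}\big(\psi(\cdot,s)\big).
$$

Item 3 of Lemma 1 gives $\beta\bar z\le z+d(x)$. Hence $\beta\theta(\bar z)\le\theta(\beta\bar z)\le\theta(z)+2d(x)$, and so

$$
\beta\,\Psi_{-a}\mathrm{Var}_{P_x}\big(\psi(\cdot,s)\big)\le\Theta_s(\mathbf x)-\beta\mathbf P_a\Theta_s(\mathbf x)+2d(x).\tag{13}
$$

Evaluate (13) at $(\mathbf X_t,A_t)$, multiply by $\beta^t$, take expectations and sum over $t<\tau$. The potential terms telescope to at most $1$. Integrating over $s$ and using (12) proves the lemma. ∎

## Appendix D: Confidence Bounds

We may assume that the recorded outcomes of each state are read from an i.i.d. list drawn in advance, with independent lists for different states. When the state $x$ is clear, we write $P$, $\hat P$ and $\eta$ for $P_x$, $\hat P_x$ and $\eta(x)$, and $\hat v(f)$ for $\mathrm{Var}_{\hat P}(f)$.

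Call an episode *good* if, at its start, every known state $x$ satisfies

$$
|\hat r(x)-r(x)|\le\sqrt\eta,\tag{14}
$$

$$
|(\hat P-P)U(\cdot,m)|\le2\sqrt{\eta\,\hat v(U(\cdot,m))}+7H\eta\quad\text{for all }m\in[0,2],\tag{15}
$$

$$
|\hat P(y)-P(y)|\le\sqrt{2\eta P(y)}+\eta\quad\text{for all }y.\tag{16}
$$

**Lemma 3.** *Under either policy, each episode is good with probability at least $1-C/K$. In a good episode, $\tilde U\ge U$.*

*Proof.* Fix a state and a sample size $N\in[\tau,K\tau]$, so that $\eta=L/N\le1$. By Hoeffding's inequality, (14) fails with probability at most $2e^{-L}$. By Bernstein's inequality, applied to the at most $S$ states in the support of $P$, (16) fails with probability at most $2Se^{-L}$.

For (15) we use the empirical Bernstein inequality [21, Theorem 4]. For $N\ge2$ i.i.d. variables in $[0,H]$ with unbiased sample variance $V_N$, it states that with probability at least $1-4e^{-L}$ the sample mean is within

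$$
\sqrt{2V_NL/N}+\frac{7HL}{3(N-1)}
$$

of the true mean. For a fixed function $f$ with values in $[0,H]$, this gives $|(\hat P-P)f|\le2\sqrt{\eta\hat v(f)}+5H\eta$.

Apply this to $f=U(\cdot,i/N)$ for $i=0,\dots,N$. For any $m\in[0,1]$, the function $U(\cdot,m)$ is uniformly within $H/(2N)$ of one of these. Passing to it changes the left side by at most $H/N$, and changes $\sqrt{\hat v}$ by at most $H/(2N)$. So (15) holds on $[0,1]$. For $m\ge1$ it is trivial.

Under either policy, at most $Sn\tau$ states are ever recorded. A union bound over states and sample sizes gives a failure probability of at most $CS^2nK^2\tau^3e^{-L}\le C/K$.

Next, for a known state and a function $f$ with values in $[0,H]$,

$$
2\sqrt{\eta\hat v(f)}-H\eta\ \le\ \max_{p\in\mathcal P(x)}pf-\hat Pf\ \le\ 2\sqrt{\eta\hat v(f)}.\tag{17}
$$

The right inequality is Cauchy–Schwarz, and holds for every $f$. The left inequality is trivial if $v:=\hat v(f)$ is zero. Otherwise take

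$$
p(y)=\hat P(y)\big(1+t(f(y)-\hat Pf)\big),\qquad t=\min\{2\sqrt{\eta/v},\,1/H\}.
$$

This vector lies in $\mathcal P(x)$, and $pf-\hat Pf=\min\{2\sqrt{\eta v},v/H\}\ge2\sqrt{\eta v}-H\eta$.

In a good episode, (14), (15) and (17) give

$$
Q(x,m)\le\tilde r(x)-m+\beta\max_{p\in\mathcal P(x)}p\,U(\cdot,m)
$$

at every known state. At any other state, $U(x,m)\le H(2-m)$ gives $U(x,m)\le2-m+\beta U(x,m)$. So one step of value iteration for (4), applied to $U$, does not decrease it. By monotonicity and contraction, $U\le\tilde U$. ∎

## Appendix E: Proof of Theorem 2

**Step 1: the residual.** Fix a good episode, a state $x$ and a charge $m$. We omit the argument $(\cdot,m)$ from $U$, $\tilde U$ and $D=\tilde U-U$. All three take values in $[0,2H]$. We claim that

$$
\rho(x,m)\le C\sqrt{\eta\big(1+\beta\,\mathrm{Var}_P(\tilde U)\big)}+\frac\beta\tau PD+CSH\tau\eta,\tag{18}
$$

$$
d(x)\le\frac1H+34SH\eta.\tag{19}
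$$

If $x$ is not known, then $\rho\le2+2\beta H=2H$, $d\le2$ and $\eta=L/\tau\ge1/(17H)$. Both claims follow.

If $x$ is known, write

$$
\rho=(\tilde r-r)+\beta\Big[\big(\max_pp\,\tilde U-\hat P\tilde U\big)+(\hat P-P)U+(\hat P-P)D\Big].
$$

By (14), $\tilde r-r\le2\sqrt\eta+8H\eta$. By (17), (15) and the triangle inequality for standard deviations, the first two terms in the bracket sum to at most

$$
4\sqrt{\eta\hat v(\tilde U)}+2\sqrt{\eta\hat v(D)}+7H\eta .
$$

Inequality (16) gives $\hat P(y)\le2P(y)+2\eta$. Hence every $f$ with values in $[0,2H]$ satisfies

$$
\hat v(f)\le\hat P(f-Pf)^2\le2\,\mathrm{Var}_P(f)+8SH^2\eta .
$$

Also, $\mathrm{Var}_P(D)\le P(D^2)\le2H\cdot PD$. By (16) and Cauchy–Schwarz,

$$
(\hat P-P)D\le2\sqrt{SH\eta\cdot PD}+2SH\eta .
$$

Collecting these bounds gives

$$
\rho\le2\sqrt\eta+C\beta\sqrt{\eta\,\mathrm{Var}_P(\tilde U)}+C\beta\sqrt{SH\eta\cdot PD}+CSH\eta .
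$$

The arithmetic–geometric mean inequality, applied to the third term, yields (18).

Finally, $\|p-\hat P\|_1\le2\sqrt\eta$ for $p\in\mathcal P(x)$, and $\|\hat P-P\|_1\le\sqrt{2S\eta}+S\eta$. So $d(x)\le4\sqrt{S\eta}+S\eta\le1/H+5SH\eta$, which gives (19).

**Step 2: one episode.** Let $\pi$ be the policy of a good episode $k$, and put $\Delta:=\tilde V-V^\pi$. By Lemma 3 and Theorem 1,

$$
0\le\tilde V-V^\star\le\Delta\le2H .
$$

With $a=\pi(\mathbf x)$ and $x=x_a$, identity (7) gives

$$
\Delta(\mathbf x)\le\mathbb E\rho(x,Y)+H\varepsilon+\beta\mathbf P_a\Delta(\mathbf x).\tag{20}
$$

Item 3 of Theorem 1, applied at each next state of arm $a$, gives $\mathbb E\,P_xD(\cdot,Y)\le\mathbf P_a\Delta(\mathbf x)$. Substituting (18) into (20) and using Jensen's inequality, we obtain

$$
\Delta\le b+\beta(1+1/\tau)\mathbf P_a\Delta,\qquad b:=C\sqrt{\eta(1+w)}+CSH\tau\eta+H\varepsilon .
$$

Here $\eta$ and $w$ refer to the played arm.

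Iterate this inequality $\tau$ times, and use $(1+1/\tau)^\tau\le e$ and $\beta^\tau\le1/K$. Let $I_k$ be the set of recorded plays of episode $k$, and let $\mathbb E_k$ be the expectation conditional on the history at its start. The episode reaches slot $t\ge0$ with probability $\beta^t$, so

$$
V^\star(\mathbf s_k)-V^\pi(\mathbf s_k)\le e\,\mathbb E_k\sum_{t\in I_k}b_t+\frac{2eH}K.\tag{21}
$$

Since $\mathbb E_k|I_k|\le H$, Lemma 2 and (19) give

$$
\mathbb E_k\sum_{t\in I_k}(1+w_t)\le13H^2+CSH^3\,\mathbb E_k\sum_{t\in I_k}\eta_t.\tag{22}
$$

**Step 3: all episodes.** An episode adds at most $\tau$ to any count. The $j$-th recorded play of a state $x$ therefore occurs in an episode with $\max\{N(x),\tau\}\ge j/2$. Consequently

$$
\Gamma:=\mathbb E\sum_k\sum_{t\in I_k}\eta_t\le Sn\sum_{j\le K\tau}\frac{2L}j\le CSnL^2 .
$$

By Lemma 3, the episodes that are not good contribute at most $CH$ to the regret. Sum (21) over the good episodes, and apply Cauchy–Schwarz together with (22). This gives

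$$
\mathrm{Reg}(K)\le C\sqrt{\Gamma\,(H^2K+SH^3\Gamma)}+CSH\tau\,\Gamma+CH\le C\left(H\sqrt{SnK}\,L+H^2S^2nL^3\right).
$$

∎

## Appendix F: Proof of Theorem 3

We bound $(\hat P-P)\tilde U$ directly, without (16). The difficulty is that $\tilde U$ depends on the data. We handle it by adapting the counting argument of [10].

Recorded plays occur only in $\mathcal Z:=\mathcal X\times\{0,\dots,\tau-1\}$, and $|\mathcal Z|\le17SnHL$. A state $z\in\mathcal Z$ has *level* $j\ge1$ if the policy uses its first $N_j:=2^{j-1}\tau$ outcomes, and level $0$ if it is not known. Levels are at most $J:=1+\lfloor\log_2K\rfloor\le CL$. Let $\hat P_{z,j}$ be the empirical transition law of the first $N_j$ outcomes in the list of $z$.

**Step 1: a fixed schedule.** A *schedule* $\ell$ assigns a level to every $z\in\mathcal Z$ in every episode, nondecreasing over the episodes. It is determined by the first episode, if any, in which each state reaches or exceeds each positive level. So there are at most $(K+1)^{J|\mathcal Z|}$ schedules.

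For a deterministic schedule $\ell$, let $\tilde U_k^\ell$ solve (4) for the model built from the lists at the levels of episode $k$. Define

$$
\xi_j^\ell(z):=\frac{N_j}{H^2}\max_{k\le K}\ \sup_{m\in[0,2]}\left|(\hat P_{z,j}-P_z)\tilde U_k^\ell(\cdot,m)\right|^2 .
$$

Let $z$ lie in layer $h$. Then $P_z$ and $\hat P_{z,j}$ are supported on layer $h+1$. In the relaxed model a state either stays put or moves up one layer. The values of $\tilde U_k^\ell$ on layer $h+1$ therefore depend only on the lists of the layers above $h$.

Condition on those lists. The functions $\tilde U_k^\ell(\cdot,m)$ on layer $h+1$ are then fixed, take values in $[0,2H]$, and are $H$-Lipschitz in $m$. For fixed $k$ and $m$, Hoeffding's inequality shows that

$$
g_{k,m}:=N_jH^{-2}\left|(\hat P_{z,j}-P_z)\tilde U_k^\ell(\cdot,m)\right|^2
$$

satisfies $\Pr(g_{k,m}\ge u)\le2e^{-u/2}$. Hence $\mathbb Ee^{g_{k,m}/4}\le3$.

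Restrict $m$ to the $2N_j+1$ multiples of $1/N_j$ in $[0,2]$. By the Lipschitz property, $\xi_j^\ell(z)\le2\max_{k,m}g_{k,m}+2$, with the maximum taken over this grid. The conditional mean of $e^{\xi_j^\ell(z)/8}$ is thus at most $3e^{1/4}K(2N_j+1)\le e^{CL}$.

Under the same conditioning, the variables $\xi_j^\ell(z)$ of layer $h$ are independent, and those of the higher layers are fixed. Integrating out the layers in the order $h=0,1,\dots,\tau-1$ gives

$$
\mathbb E\exp\Big(\frac18\sum_{z\in\mathcal Z}\xi_j^\ell(z)\Big)\le e^{C|\mathcal Z|L}.
$$

**Step 2: the realized schedule.** Let $\xi_j(z)$ be the value of $\xi_j^\ell(z)$ at the random schedule that the policy follows. By Jensen's inequality,

$$
\mathbb E\sum_z\xi_j(z)\le\mathbb E\max_\ell\sum_z\xi_j^\ell(z)\le8\ln\left((K+1)^{J|\mathcal Z|}e^{C|\mathcal Z|L}\right)\le C|\mathcal Z|L^2.\tag{23}
$$

**Step 3: the regret.** Inequality (20) holds for the layered bandit. In a good episode, $\tilde V\ge V^\star$, and iterating (20) $\tau$ times gives

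$$
V^\star(\mathbf s_k)-V^\pi(\mathbf s_k)\le\mathbb E_k\sum_{t\in I_k}\sup_m\rho(z_t,m)+\frac{3H}K,
$$

where $z_t$ is the played state.

At level $0$ we have $\rho\le2H$. Each state has at most $2\tau$ recorded plays at that level. These plays contribute at most $4H\tau|\mathcal Z|\le CH^3SnL^2$ in total.

At level $j\ge1$, (14), the right side of (17) and the definition of $\xi_j$ give

$$
\sup_m\rho(z,m)\le CH\sqrt{\frac{L+\xi_j(z)}{N_j}} .
$$

Each state has at most $N_j+\tau\le2N_j$ recorded plays at level $j$. The expected total number of recorded plays is at most $HK$. By Cauchy–Schwarz and (23), the plays at positive levels contribute at most

$$
CH\Big(HK\sum_{j=1}^J\sum_{z\in\mathcal Z}\big(L+\mathbb E\xi_j(z)\big)\Big)^{1/2}\le CH\sqrt{HK|\mathcal Z|L^3}\le CH^2\sqrt{SnK}\,L^2 .
$$

The episodes that are not good add at most $CH$. Hence

$$
\mathrm{Reg}(K)\le CL^2\left(H^2\sqrt{SnK}+H^3Sn\right).
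$$

If $K\ge H^2Sn$, the first term dominates. Otherwise $\mathrm{Reg}(K)\le HK\le H^2\sqrt{SnK}$. ∎

## Appendix G: Proof of Theorem 4

We hide the best arm in the transition probabilities, as in the lower bound of [22], and use a change of measure. Note that $H\ge2$. Put

$$
\mu:=\frac K{S-1},\qquad\delta:=\frac1{16}\min\Big\{1,\sqrt{n/\mu}\Big\},\qquad p:=\frac1{2H},\qquad p':=(1+\delta)p<\frac12 .
$$

**Step 1: the instances.** Each arm has waiting states $1,\dots,S-1$ with reward $0$, and an absorbing goal state with reward $1$. A play in a waiting state moves the arm to the goal with probability $p$, and otherwise leaves it in place.

For each waiting state $i$, one favored arm $a_i$ has probability $p'$ instead of $p$ in that state. We draw the arms $a_i$ independently and uniformly. Each episode draws a uniform *type* $i$ and starts all arms in state $i$.

If some arm is at the goal, then $V^\star=H$. Otherwise $V^\star=v$, where $v=\beta(p'H+(1-p')v)$. Thus

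$$
v=H\cdot\frac{\beta p'H}{1+\beta p'H}\le\frac H2 .
$$

Call a play a *search play* if no arm is at the goal. The regret of any algorithm is the expected sum, over all plays, of the nonnegative gaps $V^\star-r-\beta\mathbf P_aV^\star$. In an episode of type $i$, a search play of an arm $a\ne a_i$ has gap

$$
\beta(p'-p)(H-v)\ge\delta/8.\tag{24}
$$

**Step 2: one type.** Fix $i$. Condition on the types of all episodes and on the arms $a_j$ for $j\ne i$. Let $K_i$ be the number of episodes of type $i$. Let $\mathbb P_a$ be the law of the history when $a_i=a$, and let $\mathbb P_0$ be its law when no arm is favored in state $i$.

Consider the first $\lceil H\rceil$ plays of each episode of type $i$. Let $W_a$ be the number of search plays among them that use an arm other than $a$. Then $0\le W_a\le2HK_i$.

Under $\mathbb P_0$, the expected number of search plays among these first plays does not depend on which arms are chosen. Since $\beta(1-p)\ge1-3/(2H)$, for each episode this number is

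$$
\sum_{t<\lceil H\rceil}\big(\beta(1-p)\big)^t\ge\frac{2H}3\left(1-e^{-3/2}\right)\ge\frac H2 .
$$

Each such play is counted by $n-1$ of the variables $W_a$. Hence $\frac1n\sum_a\mathbb E_0W_a\ge HK_i/4$.

Let $M_a$ be the total number of plays of arm $a$ in state $i$. Then $\sum_a\mathbb E_0M_a\le HK_i$. By the chain rule for relative entropy,

$$
D_{\mathsf{KL}}(\mathbb P_0\|\mathbb P_a)\le\mathbb E_0[M_a]\,\frac{(p'-p)^2}{p'(1-p')}\le\frac{\delta^2}H\,\mathbb E_0M_a .
$$

By the inequalities of Pinsker and Jensen, the total variation distance between $\mathbb P_0$ and $\mathbb P_a$, averaged over $a$, is at most $\delta\sqrt{K_i/(2n)}$. Therefore

$$
\frac1n\sum_a\mathbb E_aW_a\ge HK_i\Big(\frac14-\delta\sqrt{2K_i/n}\Big).\tag{25}
$$

**Step 3: all types.** The variable $K_i$ is binomial with mean $\mu$, so

$$
\mathbb EK_i^{3/2}\le\left(\mathbb EK_i\cdot\mathbb EK_i^2\right)^{1/2}\le\mu\sqrt{1+\mu}.
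$$

The choice of $\delta$ and the condition $n\ge2$ give $\delta\sqrt{2(1+\mu)/n}\le\sqrt3/16<1/8$. The mean of the right side of (25) is thus at least $H\mu/8$.

Summing over the $S-1$ types and using (24), the regret averaged over the instances is at least

$$
(S-1)\cdot\frac\delta8\cdot\frac{H\mu}8=\frac{\delta HK}{64}=\frac H{1024}\min\left\{K,\sqrt{(S-1)nK}\right\}.
$$

At least one instance has regret this large. ∎
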